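\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{Theorem}{Theorem}
\newtheorem{Proposition}{Proposition}
\newtheorem{Lemma}{Lemma}
\newtheorem{Question}{Question}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\Sk}{\mathbb{S}_k}
\newcommand{\Gm}{\mathbf{G}_m}
\newcommand{\GL}{\mathbf{GL}_n}
\newcommand{\oh}{\mathcal{O}}
\newcommand{\Mb}{\overline{M}}
\newcommand{\Qb}{\overline{Q}}
\newcommand{\fX}{\mathfrak{X}}
\newcommand{\fT}{\mathfrak{T}}
\newcommand{\fF}{\mathfrak{F}}
\newcommand{\fW}{\mathfrak{W}}
\newcommand{\h}{\mathsf{h}}
\newcommand{\sA}{\mathsf{A}}
\newcommand{\sP}{\mathsf{P}}
\newcommand{\sT}{\mathsf{T}}
\newcommand{\sV}{\mathsf{V}}
\newcommand{\sY}{\mathsf{Y}}
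\newcommand{\DM}{\mathrm{DM}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\vir}{\mathrm{vir}}

\begin{document}

\title{Stable quotients and the motive of the space of stable maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The rational motive of the moduli space of stable maps to a Grassmannian, or to a partial flag variety, is decomposed in every genus into Tate twists of motives of spaces of stable quotients. The multiplicities are explicit.

The decomposition embeds the Chow group of the space of stable quotients as a direct summand of the Chow group of the space of stable maps, and carries one virtual class to the other. The comparison theorem of Marian, Oprea, and Pandharipande is thereby lifted, in all ranks, from the Pl\"ucker space to the moduli spaces themselves.
\end{abstract}

\maketitle
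\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Two compactifications}
Let $\G=\G(r,n)$ be the Grassmannian of $r$-planes in $\C^n$, with $0<r<n$, and let $2g-2+m\geq 0$. Marian, Oprea, and Pandharipande compare the virtual classes of the spaces $\Mb_{g,m}(\G,d)$ of stable maps and $\Qb_{g,m}(\G,d)$ of stable quotients. Their result \cite[Theorems 3 and 4]{MOP} comes in two strengths.
\begin{enumerate}
\item[(i)] If $r=1$, there is a contraction $c:\Mb\to\Qb$, and $c_*[\Mb]^{\vir}=[\Qb]^{\vir}$.
\item[(ii)] For any $r$, both spaces map to the space of stable quotients of the Pl\"ucker projective space. The two virtual classes, with arbitrary insertions, have the same image there.
\end{enumerate}
The push-forward in (ii) is needed because the contraction fails to exist in general for $r>1$. It loses information, and (ii) does not recover either virtual class from the other.

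\subsection{Decomposition}
We remove the push-forward and extend the comparison from one cycle to all cycles. Chow groups are taken with $\Q$-coefficients. For $d>0$, let $V_d$ be a graded vector space with Poincar\'e polynomial
\begin{equation}\label{grass}
\sV_d(t)=\binom{d+r-1}{d}_{t}\,\big(t+t^2+\ldots+t^{d(n-r+1)-2}\big),
\end{equation}
where the first factor is a Gaussian binomial coefficient. Our main result gives an isomorphism
\begin{multline}\label{intro}
A_*(\Mb_{g,m}(\G,d))\ \cong\ A_*(\Qb_{g,m}(\G,d))\\
\oplus\ \bigoplus_{k\geq1}\Big(\bigoplus_{d_1,\ldots,d_k>0}
A_*\big(\Qb_{g,m+k}(\G,d-\textstyle\sum d_j)\big)\otimes V_{d_1}\otimes\cdots\otimes V_{d_k}\Big)^{\Sk}
\end{multline}
under which
$$[\Mb_{g,m}(\G,d)]^{\vir}=\big([\Qb_{g,m}(\G,d)]^{\vir},\,0\big).$$
The projection to the first summand takes the place of $c_*$ in every rank, and it equals $c_*$ when $r=1$. Statements (i) and (ii) follow.

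There is no further restriction on $g,m,d,r,n$. The isomorphism holds $\GL$-equivariantly and for all partial flag varieties. It comes from an isomorphism of motives, so it also decomposes the cohomology of $\Mb_{g,m}(\G,d)$ with its mixed Hodge structure.

\subsection{Earlier work}
Toda \cite{Toda} constructed the spaces which interpolate between stable maps and stable quotients. The comparison has been extended, with correction terms, to complete intersections by Ciocan-Fontanine and Kim \cite{CK2}, to GIT quotients by Zhou \cite{Zhou}, and to $K$-theory by Zhang and Zhou \cite{ZZ}. These formulas hold after push-forward to a space of quasimaps to projective space. Closest to our aim is the work of Manolache \cite{Man}, who compares the two virtual classes through a third space dominating both. For $r=1$, Kern, Mann, Manolache, and Picciotto \cite{KMMP} prove that $c$ preserves the derived structure sheaf.

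For $r=1$, formula \eqref{intro} has the shape of a blow-up formula. In genus $0$, Musta\c{t}\u{a} and Musta\c{t}\u{a} \cite{MM} use weighted blow-ups to compute Chow rings of spaces of stable maps to projective space. Identities of Euler characteristics obtained by cutting off rational tails appear in \cite{GP,Bag} and, in positive genus, in work of Kannan and Song, for example \cite{KS}. We claim no novelty for the identity of Euler characteristics underlying \eqref{intro}. What is new is the direct sum decomposition and its compatibility with virtual classes, above all for $r>1$, where there is no morphism to decompose.

Several ideas are borrowed. The stack of semistable quasimaps on a wall is used in \cite{Zhou} and is studied for projective space by Stephens \cite{Ste}. We split its Gysin sequences by the argument of Atiyah and Bott \cite{AB}. Normalizing the extension of a class by a degree bound along the boundary is the idea behind stable envelopes \cite{MaO} and window categories \cite{HL}. Our count of cells follows Str{\o}mme \cite{Str} and Chen \cite{Chen}.

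\subsection{Plan}
Notation is fixed in Section \ref{stab}, and the results are stated in Section \ref{comp}. Rational tails are studied in Section \ref{tails}. The numerical input is an inequality between the Betti numbers of a space of tails and those of a punctual Quot scheme. The comparison map across one wall is constructed in Section \ref{cons}. In Section \ref{proofs}, we prove that it is an isomorphism by working fiber by fiber over the Pl\"ucker space.

\section{Stability}\label{stab}

\subsection{Quasimaps}
Fix $l\geq 1$ and $0=r_0<r_1<\ldots<r_l<r_{l+1}=n$. Let $\F$ be the variety of flags in $\C^n$ of dimensions $r_1,\ldots,r_l$, with its Pl\"ucker embedding
$$\F\subset\PP=\PP\big(\textstyle\bigotimes_i\wedge^{r_i}\C^n\big).$$
A \emph{quasimap} to $\F$ from a connected pointed nodal curve $C$ is a chain
$$S_1\to\cdots\to S_l\to S_{l+1}=\C^n\otimes\oh_C$$
of vector bundles of ranks $r_i$. The maps must be injective on fibers outside finitely many \emph{base points}, none of which is a node or a marking. The class is $\beta=(\deg S_i^*)\in\N^l$, and the degree is $|\beta|=\sum\beta_i$. Taking determinants gives a quasimap to $\PP$, that is, a line bundle $L=\bigotimes\det S_i^*$ with sections. The \emph{length} of a base point is the common order of vanishing of these sections.

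We assume $2g-2+m\geq0$, and $\beta\neq0$ in case of equality. A \emph{tail} is a component $\PP^1\subset C$ with exactly one special point. For an integer $e\geq0$, a quasimap is \emph{$e$-stable} if
\begin{enumerate}
\item[(a)] base points have length at most $e$,
\item[(b)] tails have degree greater than $e$,
\item[(c)] components $\PP^1$ with exactly two special points have positive degree.
\end{enumerate}
This is $\epsilon$-stability for $\epsilon=2/(2e+1)$. The moduli space $Q^e_{g,m}(\beta)$ is a proper Deligne--Mumford stack \cite[Theorem 7.1.6]{CKM}. The extreme cases are
$$Q^0_{g,m}(\beta)=\Mb_{g,m}(\F,\beta),\qquad Q^e_{g,m}(\beta)=\Qb_{g,m}(\F,\beta)\quad\text{for } e\geq|\beta|.$$

Quasimaps form an open substack of a derived mapping stack which is quasi-smooth over the stack of nodal curves. The relative tangent complex is the cohomology of the sheaf
\begin{equation}\label{tang}
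\mathcal{E}=\mathrm{coker}\Big(\bigoplus_{i=1}^l\mathcal{E}nd(S_i)\hookrightarrow\bigoplus_{i=1}^l\mathcal{H}om(S_i,S_{i+1})\Big)
\end{equation}
on $C$. The resulting virtual classes are the usual ones. For $l=1$, the obstruction theory is that of \cite{MOP}.

\subsection{The Pl\"ucker base}\label{base}
Let $B^e_{g,m}(d)$ be the space of $e$-stable quasimaps to $\PP$ of degree $d$ whose markings map into $\F$. For $e\geq d$, we write $\overline{B}_{g,m}(d)$.

Two operations on quasimaps to $\PP$ are defined in families \cite[Section 3.2]{CK1}: a rational tail can be contracted to a base point whose length is its degree, and a marking can be replaced by a base point of given length. Contracting all tails gives
$$p_M:\Mb_{g,m}(\F,\beta)\to\overline{B}_{g,m}(|\beta|),\qquad
p_Q:\Qb_{g,m}(\F,\beta)\to\overline{B}_{g,m}(|\beta|).$$
The space $Q^e_{g,m+k}(\beta-\sum_{j=1}^k\gamma_j)$ maps to the same base: replace the marking $m+j$ by a base point of length $|\gamma_j|>0$, and then contract. These maps are compatible with performing the operations in stages. The evaluation maps and the cotangent lines at the first $m$ markings are pulled back from the base.

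\subsection{Motives}\label{mot}
Let $\DM(B)$ be the category of motivic sheaves with $\Q$-coefficients \cite{CD}, extended with its six operations to Artin stacks as in \cite{Khan}. Let $\LL=\Q(-1)[-2]$. For an Artin stack $p:X\to B$ of finite type, let
$$\h(X)=p_!\Q_X\in\DM(B).$$
We will compute with the Borel--Moore groups
$$H(X)=\bigoplus_{a,b}\Hom\big(\h(X)(a)[b],F\big),$$
where $F\in\DM(B)$ is arbitrary. If $F$ is the dualizing object, the part of bidegree $(a,2a)$ is $A_a(X)$. The following standard facts will be used; see \cite{CD,Khan}, and \cite{Ay} for (M3).
\begin{enumerate}
\item[(M1)] The groups $H$ have push-forwards along proper morphisms of Deligne--Mumford type, smooth pull-backs, cap products, and refined Gysin maps, subject to the same identities as for Chow groups. They are homotopy invariant and have long exact localization sequences. Finite universal homeomorphisms induce isomorphisms, and $H([X/G])=H(X)^G$ for finite $G$.
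\item[(M2)] These operations are natural in $F$. They therefore come from morphisms of motives in the opposite direction. The latter commute with base change in $B$ and with the K\"unneth isomorphism.
\item[(M3)] If $B$ is Deligne--Mumford of finite type over $\C$, a morphism in $\DM(B)$ is an isomorphism as soon as its pull-back to every geometric point is.
\item[(M4)] For such a stack $X$, the group $\Hom(\Q_X,\LL^j)$ vanishes for $j>0$ and consists of the locally constant functions for $j=0$.
\item[(M5)] Over a field, call a motive \emph{split} if it is a direct sum of powers $\LL^j$, with finite multiplicities and $j$ bounded above. Such a sum is also a direct product. Morphisms of split motives correspond to graded linear maps of their Chow groups. A stack paved by pieces $\A^i$ or $[\A^i/\Gm]$ has split motive.
\end{enumerate}
A graded vector space $V$ with a homogeneous basis will also be viewed as a sum of powers of $\LL$, with one copy of $\LL^j$ for each basis vector of degree $j$.

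\section{Comparison}\label{comp}

\subsection{Multiplicities}
Consider the pairs $(a,j)$ with $1\leq j\leq l$ and $1\leq a\leq r_j$. Let $i(a)$ be the least $i$ with $a\leq r_i$. Let $\gamma_{a,j}\in\N^l$ have entries $1$ in positions $i(a),\ldots,j$ and $0$ elsewhere. For a collection $\mu=(\mu_{a,j})$ of non-negative integers, set
\begin{gather*}
\gamma(\mu)=\sum\mu_{a,j}\,\gamma_{a,j},\qquad
\delta(\mu)=\sum\mu_{a,j}\,(r_j-a),\\
\nu(\mu)=\sum\mu_{a,j}\,(r_{j+1}-r_j+1).
\end{gather*}
If $\mu\neq0$, then $\nu(\mu)\geq2$. For $0\neq\gamma\in\N^l$, define
\begin{equation}\label{Vdef}
\sV_\gamma(t)=\sum_{\gamma(\mu)=\gamma}t^{\delta(\mu)}\big(t+t^2+\ldots+t^{\nu(\mu)-2}\big),
\end{equation}
where the inner sum is empty if $\nu(\mu)=2$. For $l=1$, this is \eqref{grass}. Let $V_\gamma$ be a graded vector space with Poincar\'e polynomial $\sV_\gamma$.

\subsection{Results}

\begin{Theorem}\label{one}
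In $\DM(\overline{B}_{g,m}(|\beta|))$, there is an isomorphism
\begin{multline*}
\h\big(\Mb_{g,m}(\F,\beta)\big)\ \cong\\
\bigoplus_{k\geq0}\Big(\bigoplus_{\gamma_1,\ldots,\gamma_k\neq0}
\h\big(\Qb_{g,m+k}(\F,\beta-\textstyle\sum\gamma_j)\big)\otimes V_{\gamma_1}\otimes\cdots\otimes V_{\gamma_k}\Big)^{\Sk}.
\end{multline*}
The group $\Sk$ permutes the last $k$ markings together with the $\gamma_j$ and the tensor factors. The induced decomposition of Chow groups also holds $\GL$-equivariantly.
\end{Theorem}

The summand $k=0$ yields maps
$$A_*(\Qb_{g,m}(\F,\beta))\xrightarrow{\ \Psi\ }A_*(\Mb_{g,m}(\F,\beta))\xrightarrow{\ \Phi\ }A_*(\Qb_{g,m}(\F,\beta))$$
with $\Phi\Psi=\mathrm{id}$. They commute with cap product by classes pulled back from the base, and so with all descendent insertions.

\begin{Theorem}\label{two}
The isomorphism constructed for Theorem \ref{one} satisfies, $\GL$-equivariantly,
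\begin{enumerate}
\item[(i)] $\Psi\,[\Qb_{g,m}(\F,\beta)]^{\vir}=[\Mb_{g,m}(\F,\beta)]^{\vir}$,
\item[(ii)] $\Phi\,[\Mb_{g,m}(\F,\beta)]^{\vir}=[\Qb_{g,m}(\F,\beta)]^{\vir}$,
\item[(iii)] $p_{Q*}\circ\Phi=p_{M*}$.
\end{enumerate}
\end{Theorem}

For $\F=\G(1,n)$, we have $p_Q=\mathrm{id}$ and $p_M=c$. Then $\Phi=c_*$, and (ii) is Theorem 3 of \cite{MOP}. Theorem 4 of \cite{MOP} is obtained by capping (ii) with the insertions and applying (iii).

By the Hodge realization, Theorem \ref{one} gives the same formula for rational cohomology as a mixed Hodge structure. In particular, $H^i(\Qb_{g,m}(\F,\beta))$ is a direct summand of $H^i(\Mb_{g,m}(\F,\beta))$ for every $i$. By (i) and (ii), the virtual integral of \emph{any} cohomology class on either space equals the virtual integral of its transform on the other.

The isomorphism is additive. It depends on finitely many choices for each $\gamma$, made in Section \ref{choices}, which are independent of $g$, $m$, and $\beta$.

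\subsection{Example}
For $\G=\G(2,4)$, we have
$$\sV_1=t+t^2,\qquad \sV_2=(1+t+t^2)(t+t^2+t^3+t^4).$$
In degree $2$, Theorem \ref{one} reads
\begin{multline*}
\h(\Mb_{g,m}(\G,2))\cong\h(\Qb_{g,m}(\G,2))\ \oplus\ \h(\Qb_{g,m+1}(\G,1))\otimes V_1\\
\oplus\ \h(\Mb_{g,m+1}\times\G)\otimes V_2\ \oplus\ \big(\h(\Mb_{g,m+2}\times\G)\otimes V_1^{\otimes2}\big)^{\mathbb{S}_2}.
\end{multline*}

\section{Tails}\label{tails}

\subsection{Based quasimaps}
Fix $\gamma\neq0$, and let $e=|\gamma|$. Let $\fT_\gamma$ be the Artin stack of quasimaps of class $\gamma$ from an irreducible curve of genus $0$ with one marking. Let
$$\ev:\fT_\gamma\to\F$$
be the evaluation, and let $\eta$ be the first Chern class of the \emph{tangent} line at the marking. The open substack $\mathcal{T}_\gamma\subset\fT_\gamma$ without base points of length $e$ is the moduli space of $\epsilon$-stable $1$-pointed quasimaps of genus $0$ for $\epsilon=2/(2e-1)$. It is proper and Deligne--Mumford.

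Take $\PP^1$ with coordinate $w$ and marking $\infty$. The sheaf \eqref{tang} is generically generated by $\mathfrak{gl}_n$, so $H^1(\PP^1,\mathcal{E}(-\infty))=0$. Hence $\ev$ is smooth and unobstructed. Its fiber over the standard flag is the quotient, by the affine group of the $w$-line, of the nonsingular variety $Z$ of quasimaps on $\PP^1$ sending $\infty$ to the standard flag.

The Pl\"ucker coordinates of a point of $Z$ are polynomials $s_0,s_1,\ldots$ in $w$. Here $s_0$ is monic of degree $e$, and the others have smaller degree. The resulting map from $Z$ to the affine space of coefficients is proper, since it is a base change of the Pl\"ucker map of the hyperquot scheme of $\PP^1$.

Let $Y\subset Z$ be the locus where the coefficient of $w^{e-1}$ in $s_0$ vanishes. Using translations, $Z=Y\times\A^1$. Let $P\subset Y$ be the reduced preimage of the origin $(w^e,0,\ldots,0)$. The variety $P$ is projective and consists exactly of the points of $Y$ with a base point of length $e$. It parameterizes chains of subsheaves of the constant standard flag, of colengths $\gamma_1,\ldots,\gamma_l$ at $w=0$.

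Let $\Gm$ act by scaling $w$ with weight $1$. The fibers of $\fT_\gamma$ and $\mathcal{T}_\gamma$ over the standard flag are
$$[Y/\Gm]\qquad\text{and}\qquad T=[(Y\setminus P)/\Gm].$$
The class $\eta$ corresponds to the character of weight $-1$. Let $N=\dim Y$.

\subsection{Cells}

\begin{Lemma}\label{cells}
The varieties $P$ and $Y$ are paved by $\Gm$-invariant affine spaces. The polynomials counting the cells by dimension are
$$\sP(t)=\sum_{\gamma(\mu)=\gamma}t^{\delta(\mu)},\qquad
\sY(t)=t^N\sP(t^{-1})=\sum_{\gamma(\mu)=\gamma}t^{\delta(\mu)+\nu(\mu)-1}.$$
\end{Lemma}

\begin{proof}
Combine the scaling of $w$ with the action on the basis vectors $\mathbf{e}_a$ of $\C^n$ by general weights $u_1\ll\ldots\ll u_n$. The resulting $1$-parameter group has positive weights on the space of coefficients. By properness, every point of $Y$ has a limit at $0$, and a point has a limit at $\infty$ exactly when it lies in $P$.

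The fixed points are the chains
$$S_k=\bigoplus_{a\leq r_k}\oh(-d_{k,a}[0])\,\mathbf{e}_a,\qquad d_{k,a}=\sum_{j\geq k}\mu_{a,j},$$
with $\gamma(\mu)=\gamma$. By the Bia{\l}ynicki-Birula theorem, the attracting cells pave $Y$ and the repelling cells pave $P$. The two cells through a fixed point have complementary dimensions.

Let $\chi_1,\ldots,\chi_n$ be the characters of the diagonal torus of $\GL$. The tangent space of $Z$ is $H^0(\mathcal{E}(-\infty))$. Since $\oh(d)(-\infty)$ has Euler characteristic $d$, its character is
$$\sum_{k=1}^l\sum_{a\leq r_k}\Big(\sum_{b\leq r_{k+1}}(d_{k,a}-d_{k+1,b})\frac{\chi_b}{\chi_a}-\sum_{b\leq r_k}(d_{k,a}-d_{k,b})\frac{\chi_b}{\chi_a}\Big),$$
with $d_{l+1,b}=0$. This is linear in $\mu$. With $i=i(a)$, the coefficient of $\mu_{a,j}$ telescopes to
$$\sum_{r_i<b\leq r_{j+1}}\frac{\chi_b}{\chi_a}+\sum_{r_{i-1}<b\leq r_j}\frac{\chi_a}{\chi_b}.$$
The trivial characters are tangent to the fixed locus of the diagonal torus. That locus is a union of products of symmetric powers of the $w$-line, so these directions attract.

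The coefficient of $\mu_{a,j}$ therefore has $r_j-a$ repelling directions, which gives $\sP$. The number of attracting directions is
$$r_{j+1}+a-r_i-r_{i-1}=(r_j-a')+(r_{j+1}-r_j+1),$$
where $a'=r_{i-1}+r_i+1-a$. The involution $a\mapsto a'$ preserves $\gamma_{a,j}$. After reindexing by it, and removing the attracting factor $\A^1$ of $Z$, we obtain $\sY$.
\end{proof}

Since $\sP(0)=1$, both $P$ and $Y$ are connected. Let $\sA=A_*([Y/\Gm])$, and let $I\subset\sA$ be the image of
$$\iota_*:A_*([P/\Gm])\to\sA.$$
Source and target are free over $\Q[\eta]$ by Lemma \ref{cells}. The $\Gm$-fixed points of $Y$ lie in $P$, so $\iota_*$ becomes an isomorphism after inverting $\eta$, by the localization theorem \cite{EG}. Hence $\iota_*$ is injective. By (M5) and the localization triangle, $\h(T)$ is split and $A_*(T)=\sA/I$. The Poincar\'e polynomial of $A_*(T)$ by dimension is
$$\sT=\frac{\sY-\sP}{t-1}.$$
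Lemma \ref{cells} now gives
\begin{equation}\label{pos}
\sT-\sP=\frac{\sY-t\,\sP}{t-1}=\sV_\gamma .
\end{equation}

\subsection{Choices}\label{choices}

\begin{Lemma}\label{W}
There is a graded subspace $W\subset\sA$ with
$$\sA=W\oplus\eta\sA\qquad\text{and}\qquad W\cap I=0.$$
\end{Lemma}

\begin{proof}
Grade by codimension. The Poincar\'e polynomial of $\sA/\eta\sA$ is $t^N\sY(t^{-1})=\sP$. That of $\sA/I$ is $t^{N-1}\sT(t^{-1})=\sT$. By \eqref{pos} and \eqref{Vdef}, the difference $\sT-\sP$ has non-negative coefficients. So in each degree $\dim I\leq\dim\eta\sA$, and a general complement to $\eta\sA$ meets $I$ trivially.
\end{proof}

Fix $W=W_\gamma$. It contains $1$, and it maps isomorphically to a subspace $\overline{W}\subset A_*(T)$. Multiplication by $\eta$ induces a surjection
$$A_*(T)\to A_*(T)/\overline{W}.$$
Let $U$ be its kernel, and fix a graded complement:
\begin{equation}\label{UV}
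A_*(T)=U\oplus V_\gamma .
\end{equation}
When graded by dimension, $\overline{W}$ has Poincar\'e polynomial $\sY/t$. So the complement has Poincar\'e polynomial $t\sT-\sY=\sV_\gamma$, as the notation requires, and $U$ has Poincar\'e polynomial $\sP$.

The restriction $A^*_{\GL}(\fT_\gamma)\to\sA$ is surjective. Indeed, a $\GL$-torsor is open in a vector bundle, and over the open Schubert cell $\fT_\gamma$ is the product of $[Y/\Gm]$ with an affine space. Fix lifts of homogeneous bases of $W_\gamma$ and $V_\gamma$ to $A^*_{\GL}(\fT_\gamma)$, with $1$ lifted to $1$. The lift of $v$ is denoted by $\widetilde v$.

\begin{Lemma}\label{LH}
Let $X$ be a stack of finite type over $B$ with a map to $\F^k$. Smooth pull-back and cap product with the lifts identify
$$H\Big(X\times_{\F^k}\prod_{j=1}^k\fT_{\gamma_j}\Big)=\big(H(X)\otimes W_{\gamma_1}\otimes\cdots\otimes W_{\gamma_k}\big)[[\eta_1,\ldots,\eta_k]],$$
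with power series taken in each bidegree.
\end{Lemma}

\begin{proof}
The lifts, multiplied by the powers of $\eta$, define a morphism from $\ev_!\Q$ to a product of powers of $\LL$ in $\DM([\F/\GL])$. A point is a smooth cover of $[\F/\GL]$, and smooth pull-back preserves sums and products. Over the point, we obtain an isomorphism of split motives, because $\sA=W[\eta]$. Hence $\ev_!\Q$ is the direct sum of these powers of $\LL$. Base change and the K\"unneth formula complete the proof.
\end{proof}

\section{Construction}\label{cons}

\subsection{The wall}
Fix $e\geq1$, and let $B=B^e_{g,m}(|\beta|)$. Let $\fX$ be the Artin stack of quasimaps satisfying (a) and (c) whose tails have degree \emph{at least} $e$. A tail of degree exactly $e$ is \emph{short}. The stack $\fX$ is of finite type and has two open substacks:
\begin{enumerate}
\item[$\bullet$] $Q^e_{g,m}(\beta)$, where there is no short tail,
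\item[$\bullet$] $Q^{e-1}_{g,m}(\beta)$, where there is no base point of length $e$.
\end{enumerate}

Let $\fW$ be the stack of pointed nodal curves with a degree attached to each component, subject to the same conditions on components. It is \'etale over the stack of pointed nodal curves \cite{Cos}. Curves with a short tail form a normal crossings divisor in $\fW$, with one branch for each short tail.

Let $E$ be the Cartier divisor swept out by the short tails in the universal curve over $\fW$. The bundle $L(eE)$ has degree $0$ on the short tails, so it descends with its sections to their contraction. As in \cite{Toda,Ste}, we obtain a morphism
$$p:\fX\to B.$$

Let $\fX_k$ and $\fX_{\leq k}$ be the loci with exactly $k$ and at most $k$ short tails. The closed embedding
$$i_k:\fX_k\to\fX_{\leq k}$$
is pulled back from a regular embedding of codimension $k$ of the corresponding loci in $\fW$. Cutting off the short tails gives
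\begin{equation}\label{strata}
\fX_k=\Big[\Big(\bigsqcup_{|\gamma_1|=\ldots=|\gamma_k|=e}Q^e_{g,m+k}(\beta-\textstyle\sum\gamma_j)\times_{\F^k}\prod_j\fT_{\gamma_j}\Big)\Big/\,\Sk\Big].
\end{equation}
The normal bundle from $\fW$ has Euler class $\prod_{j}(\eta_j-\psi_{m+j})$. Over $B$, the space $Q^e_{g,m+k}$ is regarded by replacing the new markings with base points of length $e$.

\subsection{Extension of cycles}
By Lemma \ref{LH}, the elements of $H(\fX_k)$ are $\Sk$-invariant power series in $\eta_1,\ldots,\eta_k$. The class $\psi_{m+j}$ acts nilpotently on the coefficients: a Deligne--Mumford stack of finite type has a finite stratification on whose strata a given line bundle is torsion. Division with remainder by $\eta_j-\psi_{m+j}$ is therefore defined. Let $\mathsf{q}_j$ be the operator which takes the quotient,
$$\mathsf{q}_j(\eta_j^a)=\sum_{b+b'=a-1}\eta_j^b\,\psi_{m+j}^{b'}.$$
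The product $\mathsf{q}=\mathsf{q}_1\cdots\mathsf{q}_k$ commutes with $\Sk$ and is a left inverse to multiplication by the Euler class. Define
$$\rho_k:H(\fX)\to H(\fX_k),\qquad\rho_k(x)=\mathsf{q}\big(i_k^!(x|_{\fX_{\leq k}})\big).$$
The map $\rho_0$ is the restriction to $\fX_0=Q^e_{g,m}(\beta)$.

\begin{Lemma}\label{rho}
The map $\rho=(\rho_k):H(\fX)\to\bigoplus_kH(\fX_k)$ is an isomorphism.
\end{Lemma}

\begin{proof}
By the self-intersection formula, $\mathsf{q}\,i_k^!\,i_{k*}=\mathrm{id}$. Hence $i_{k*}$ is split injective in every bidegree, and the localization sequence breaks into split short exact sequences. So restriction and $\mathsf{q}\,i_k^!$ identify
$$H(\fX_{\leq k})=H(\fX_{\leq k-1})\oplus H(\fX_k).$$
The claim follows by induction on $k$.
\end{proof}

Every class $x$ on $Q^e_{g,m}(\beta)$ thus has a distinguished extension
$$\sigma(x)=\rho^{-1}(x,0,0,\ldots)\in H(\fX).$$
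Restricting it to the other side of the wall defines
$$\Psi_e:H(Q^e_{g,m}(\beta))\to H(Q^{e-1}_{g,m}(\beta)).$$

\begin{Lemma}\label{vir}
$\Psi_e[Q^e_{g,m}(\beta)]^{\vir}=[Q^{e-1}_{g,m}(\beta)]^{\vir}$.
\end{Lemma}

\begin{proof}
The derived structure gives $\fX$ a virtual class which restricts to the virtual classes of both open substacks. A mapping stack turns a gluing of curves into a fiber product. So \eqref{strata} also describes the derived pull-back of the stratum of $\fW$, and the maps $\fT_{\gamma_j}\to\F$ are smooth in the derived sense. By base change for virtual classes \cite{Khan},
$$i_k^![\fX_{\leq k}]^{\vir}=\pr^*[Q^e_{g,m+k}(\beta-\textstyle\sum\gamma_j)]^{\vir}$$
on each piece of \eqref{strata}. This power series is constant in the $\eta_j$, so $\mathsf{q}$ kills it for $k\geq1$. Hence $[\fX]^{\vir}=\sigma([Q^e_{g,m}(\beta)]^{\vir})$.
\end{proof}

\subsection{Wall-crossing}
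Let $|\gamma_1|=\ldots=|\gamma_k|=e$ and $\beta'=\beta-\sum\gamma_j$. Attaching tails gives a proper morphism over $B$,
$$\mathrm{gl}:Q^{e-1}_{g,m+k}(\beta')\times_{\F^k}\prod_j\mathcal{T}_{\gamma_j}\to Q^{e-1}_{g,m}(\beta).$$
For $x\in H(Q^e_{g,m+k}(\beta'))$ and $v_j\in V_{\gamma_j}$, let
$$\Theta_e(x\otimes v_1\otimes\cdots\otimes v_k)=\frac{1}{k!}\,\mathrm{gl}_*\big(\widetilde v_1\cdots\widetilde v_k\cap\pr^*\Psi_e(x)\big).$$
Here $\Psi_e$ is the map for $(g,m+k,\beta')$. For $k=0$, we have $\Theta_e=\Psi_e$.

\begin{Proposition}\label{wall}
The map $\Theta_e$ is an isomorphism
$$\bigoplus_{k\geq0}\Big(\bigoplus_{|\gamma_j|=e}H(Q^e_{g,m+k}(\beta'))\otimes V_{\gamma_1}\otimes\cdots\otimes V_{\gamma_k}\Big)^{\Sk}\xrightarrow{\ \sim\ }H(Q^{e-1}_{g,m}(\beta)).$$
Moreover, $\Psi_e$ commutes with push-forward to $B$.
\end{Proposition}

All of these maps are natural in $F$, so they come from morphisms in $\DM(B)$. They also commute with permutations of the markings.

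\section{Proofs of Theorems \ref{one} and \ref{two}}\label{proofs}

\subsection{Fibers}\label{fibers}
By (M3), the first claim of Proposition \ref{wall} may be checked over a geometric point $b$ of $B$. By (M2), the pull-backs of our maps to $b$ are given by the same formulas on the fibers. We take the disjoint union over all $\beta$ of the given degree, and we ignore nilpotents.

Let $\widehat{C}$ be the domain of $b$. All the fibers are empty unless removing the base points of $b$ leaves a morphism
$$f:\widehat{C}\to\F.$$
Since $\F\to\PP$ is an embedding, a family in $\fX_b$ agrees with $(\widehat{C},f)$ away from the base points of $b$. The modifications at different base points can be made independently, and every choice lies in $\fX$. Hence
$$\fX_b=\prod_x\fF_x,$$
where $x$ runs over the base points of $b$ and $\fF_x$ is the stack of modifications at $x$.

Call $x$ \emph{long} if its length is $e$. If $x$ is not long, no tail can appear at $x$, and $\fF_x$ is a common factor of all the fibers below. If $x$ is long, $\fF_x$ is a disjoint union of stacks $\fF$, one for each $\gamma$ with $|\gamma|=e$. The locus with a short tail is a closed substack
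$$j:[Y/\Gm]\to\fF,$$
pulled back from a branch of the divisor in $\fW$. Let $\fF^\circ$ be its complement. The open substack of $\fF$ without base points of length $e$ is $T\subset[Y/\Gm]$.

The cotangent line of $\widehat{C}$ at $x$ is constant on $\fF$, so $j^!j_*=\eta$. As in Lemma \ref{rho}, restriction and $\mathsf{q}\,j^!$ give an isomorphism
$$\rho_x:H(\fF)\to H(\fF^\circ)\oplus H([Y/\Gm]).$$
It defines $\sigma_x$ and $\Psi_x:H(\fF^\circ)\to H(T)$ as before. On Chow groups, $\sigma_x(\alpha)$ is the unique extension of $\alpha$ with
\begin{equation}\label{norm}
j^!\sigma_x(\alpha)\in W .
\end{equation}

Now consider the fiber of $Q^e_{g,m+k}$ or $Q^{e-1}_{g,m+k}$ over $b$. It is a disjoint union indexed by the ways of placing the $k$ new markings at distinct long points. Each piece is the product of the local factors at the remaining base points. The classes $\psi_{m+j}$ vanish on it, and the lifts of Section \ref{choices} restrict to the chosen bases. Passing to $\Sk$-invariants leaves one term for each subset $J$ of the long points.

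The component of $\rho$ indexed by $J$ applies $\mathsf{q}\,j^!$ at the points of $J$ and restricts to $\fF^\circ$ at the other long points. So $\rho$ is the tensor product of the maps $\rho_x$ and the identities of the common factors. The corresponding statement follows for $\sigma$ and for $\Psi_e$, with any number of new markings. On each piece, $\mathrm{gl}$ is the identity of a product of local factors.

We conclude that the pull-back of $\Theta_e$ to $b$ is a tensor product. The factors are identities and, for each long point, the sum over $\gamma$ of the maps
\begin{equation}\label{local}
(\Psi_x,\ \mathrm{inclusion}):H(\fF^\circ)\oplus\big(H(b)\otimes V_\gamma\big)\to H(T).
\end{equation}

\subsection{A degeneration}
Fix a long point $x$ and a class $\gamma$. Choose a local parameter $z$ at $x$, and a map from a neighborhood of $x$ to $\GL$ carrying the standard flag to $f$.

Blow up $\widehat{C}\times\A^1$ at $(x,0)$. Let $\tau$ be the coordinate on $\A^1$, and let $\Sigma$ be the strict transform of $x\times\A^1$. Then $w=z/\tau$ is a coordinate along $\Sigma$. A point of $P$ is a chain of submodules of the standard flag modulo $w^e$. Use it to modify the pull-back of $f$ along $\Sigma$.

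The Pl\"ucker line bundle of the modification is $f^*\oh(1)\otimes\oh(e\Sigma)$. The divisor $x\times\A^1$ pulls back to $\Sigma+E$, so contracting the tail gives the constant family with a base point of length $e$ at $x$. The construction is equivariant when $\tau$ has weight $-1$. We obtain
$$\phi:[(P\times\A^1)/\Gm]\to\fF.$$
The node is smoothed with parameter $\tau$, so the branch of the divisor in $\fW$ pulls back to $\tau=0$. Over $\tau=0$, the map $\phi$ is the inclusion $\iota$ of $[P/\Gm]$ in $[Y/\Gm]$. Over $\tau\neq0$, it is a map $P\to\fF^\circ$ which is bijective on geometric points.

\begin{Lemma}\label{proper}
The morphism $\phi$ is proper.
\end{Lemma}

\begin{proof}
In the universal curve over $\fF$, let $\mathfrak{S}$ be the reduced locus of base points of length $e$ lying over $x$. It is closed, because base points stay away from the nodes. So $\mathfrak{S}\to\fF$ is proper, and $\phi$ factors through $\mathfrak{S}$ by means of $\Sigma$.

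Keeping only the curve and the distinguished point maps $\mathfrak{S}$ to the stack of expansions of $(\widehat{C},x)$ with at most one bubble. That stack is $[\A^1/\Gm]$, with the above blow-up as universal family \cite{ACFW}. The map $\mathfrak{S}\to[\A^1/\Gm]$ is representable and separated, since hyperquot schemes are separated. As $[(P\times\A^1)/\Gm]$ is proper over $[\A^1/\Gm]$, it is proper over $\mathfrak{S}$.
\end{proof}

In particular, $P\to\fF^\circ$ is a finite universal homeomorphism, and we identify $H(\fF^\circ)=H(P)$.

\subsection{The local calculation}

\begin{Lemma}\label{calc}
The map $\Psi_x:A_*(P)\to A_*(T)$ is injective with image $U$. It preserves the degree of $0$-cycles.
\end{Lemma}

\begin{proof}
Let $\alpha\in A_*(P)$, and extend it to a class $y$ on $[(P\times\A^1)/\Gm]$. By Lemma \ref{proper} and the localization sequence,
$$\sigma_x(\alpha)=\phi_*y+j_*u$$
for some $u\in\sA$. The image of $\phi$ misses $T$, so $\Psi_x(\alpha)$ is the class of $u$ in $\sA/I$. Let $y_0\in A_*([P/\Gm])$ be the Gysin restriction of $y$ to $\tau=0$. Condition \eqref{norm} reads
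\begin{equation}\label{key}
\iota_*y_0+\eta\,u\in W.
\end{equation}
Reducing modulo $I$, we find $\eta\,\Psi_x(\alpha)\in\overline{W}$. Hence $\Psi_x(\alpha)\in U$.

Suppose $\Psi_x(\alpha)=0$. Then $u\in I$, so $j_*u$ can be absorbed into $\phi_*y$, and we may take $u=0$. Now \eqref{key} and Lemma \ref{W} give
$$\iota_*y_0\in W\cap I=0.$$
Since $\iota_*$ is injective, $y_0=0$. By homotopy invariance $y=0$, and so $\alpha=0$. Thus $\Psi_x$ is injective. Both $A_*(P)$ and $U$ have Poincar\'e polynomial $\sP$, so the image is $U$.

For the last claim, choose a point of $Y\setminus P$. Its orbit extends to an equivariant map $\xi:\A^1\to Y$, where $\A^1$ has weight $1$. The map $\xi$ is finite, because its composition with the Pl\"ucker map is finite. The point $o=\xi(0)$ is a fixed point of $P$. Take
$$\alpha=[o],\qquad y=[(o\times\A^1)/\Gm],\qquad u=\xi_*[\A^1/\Gm].$$
Since $\eta$ has weight $-1$, we have $\eta\,u=-\iota_*[o/\Gm]=-\iota_*y_0$. So \eqref{key} holds, and $\phi_*y+j_*u$ is $\sigma_x(\alpha)$. The restriction of $u$ to $T$ is the push-forward of the point $[(\A^1\setminus0)/\Gm]$, which has degree $1$. As $[o]$ spans $A_0(P)$, the claim follows.
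\end{proof}

\begin{proof}[Proof of Proposition \ref{wall}]
The map \eqref{local} comes from a morphism of split motives. By Lemma \ref{calc} and \eqref{UV}, it is an isomorphism on Chow groups, hence an isomorphism by (M5). By Section \ref{fibers} and (M3), $\Theta_e$ is an isomorphism.

The composite $p_*\Psi_e$ corresponds to a morphism $\Q_B\to\h(Q^e_{g,m}(\beta))$. By adjunction and (M4), this is a locally constant function on $Q^e_{g,m}(\beta)$. The constant function $1$ corresponds to $p_*$. On each fiber, our function is the product of the local ones, and these equal $1$ by the last claim of Lemma \ref{calc}.
\end{proof}

\subsection{Conclusion}
Apply Proposition \ref{wall} for $e=1$ to $\Mb_{g,m}(\F,\beta)$. Then apply it for $e=2$ to each space $Q^1_{g,m+k}$ which appears, and continue until $e=|\beta|$. At each step, push the isomorphism forward to $\overline{B}_{g,m}(|\beta|)$ along the maps of Section \ref{base}. The isomorphisms commute with permutations of markings, so they pass to invariants.

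If $k_e$ markings are created at step $e$, we take invariants under $\prod_e\mathbb{S}_{k_e}$. This is the same as summing over all orderings of the $k=\sum k_e$ new markings and taking invariants under $\Sk$. We obtain the isomorphism of Theorem \ref{one}.

The inclusion of the summand $k=0$ is
$$\Psi=\Psi_1\circ\Psi_2\circ\cdots\circ\Psi_{|\beta|}.$$
Lemma \ref{vir} gives part (i) of Theorem \ref{two}, and part (ii) follows from $\Phi\Psi=\mathrm{id}$. By Proposition \ref{wall}, $p_{M*}\Psi=p_{Q*}$. Since $\sV_\gamma(0)=0$, every other summand carries a positive power of $\LL$. By (M4), $p_{M*}$ vanishes on these summands. This proves (iii).

For the equivariant statements, let $\mathcal{U}$ be a Stiefel variety with free $\GL$-action. Replace every stack $X$ with $\GL$-action, including the bases, by $X\times^{\GL}\mathcal{U}$. The lifts of Section \ref{choices} are equivariant, and Lemma \ref{LH} was proven over $[\F/\GL]$. The cotangent classes remain nilpotent, and the fibers over the bases do not change. So the argument applies without modification. All the maps commute with enlarging $\mathcal{U}$, and they therefore define isomorphisms of equivariant Chow groups with the stated properties. \qed

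\section{Other targets}

Stable quotient spaces are defined in \cite[Section 10]{MOP} for every projective variety $X\subset\PP^n$. Theorem \ref{one} does not extend to this generality, even for hypersurfaces. If $X$ is a nonsingular plane cubic, $\Mb_{0,2}(X,1)$ is empty. However, $\Qb_{0,2}(X,1)$ contains the constant maps with one base point, so its motive is not a summand. Our argument uses both the smoothness of $\fT_\gamma\to\F$ and the positivity of \eqref{pos}.

For flag varieties, we have made no claim about products. In rank $1$, the transpose of $\Phi$ is the ring homomorphism $c^*$, which preserves the virtual intersection pairing on cohomology.

\begin{Question}
In higher rank, can the decomposition of Theorem \ref{one} be chosen so that the transpose of $\Phi$ preserves the virtual intersection pairing?
\end{Question}

\end{document}
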